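\documentclass{article}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\hw}{\hat w}
\newcommand{\vo}{v^\circ}
\newcommand{\fo}{f^\circ}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Universal risk of minimum $\ell_1$-norm interpolation of noisy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the prediction error of basis pursuit on noisy data for features with i.i.d.\ entries that have more than two moments. It agrees with the Gaussian value, whose leading term is $\sigma^2/\log(d/n)$, as long as a typical sample has no entry above $\sqrt n$, up to powers of $\log d$. This proves a universality conjecture of Wang, Donhauser and Yang. For power-law and log-normal features we also locate the dimension at which universality ends. Our formula is accurate to every power of $1/\log(d/n)$, and it holds for sparsity up to any fixed fraction of the noiseless recovery threshold.
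\end{abstract}

\section{Introduction}

A model that fits noisy labels exactly can predict well when the number of features $d$ is much larger than the number of samples $n$. For min-$\ell_2$-norm interpolation this requires the signal to lie in a few directions of large variance \cite{BLLT20}. With isotropic features and a sparse signal, the natural interpolator is the one of least $\ell_1$-norm, called basis pursuit (BP). Wang, Donhauser and Yang \cite{WDY22} proved that for Gaussian features its prediction error is $(1+o(1))\sigma^2/\log(d/n)$, so that BP is consistent. Kur and Pathak \cite{KP26} recently obtained the next term from the geometry of Gaussian polytopes.

Both proofs depend on Gaussianity. Based on simulations with Rademacher and log-normal features, the authors of \cite{WDY22} conjectured that their theorem extends to other distributions. The upper bounds known for such features are of order $\sigma^2$ \cite{CLG22,KKR18}, and so do not give consistency. Recent results on benign overfitting with non-Gaussian features cover $\ell_p$-norms with $p>1$ \cite{KB26,ALSS26,BS26}. For $p=1$, Barzilai and Shamir \cite[Theorem~2]{BS26} show that the error can even diverge, for scaled Rademacher features in dimension $d>2n2^n$. This leaves the following question open.
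\begin{center}
\emph{For which feature distributions, and in which dimensions,\\ does basis pursuit have the Gaussian prediction error?}
\end{center}

\paragraph{Contribution.}
We show that the Gaussian error is universal under a moment bound and one tail condition. The condition allows $d\le\exp(n^c)$ for sub-Gaussian entries. It allows $d\le n^\beta$ with $\beta<\alpha/2$ for tails of order $x^{-\alpha}$, and $d\le\exp(\beta\log^2n)$ with $\beta<1/8$ for log-normal entries. We prove that the thresholds $\alpha/2$ and $1/8$ are exact. To our knowledge this is the first proof that noisy BP is consistent for non-Gaussian features with i.i.d.\ entries. For Gaussian features, our result improves on \cite{WDY22,KP26} in accuracy, sparsity and range of dimensions.

\paragraph{Structure of the paper.}
Section~\ref{sec:main} states and discusses the results. Section~\ref{sec:sketch} outlines the argument and the earlier ideas it uses, and Section~\ref{sec:proof} gives the proof. Sections~\ref{sec:future} and~\ref{sec:conclusion} contain open problems and a summary. The remaining proofs are in Appendix~\ref{app}.

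\section{Main result}\label{sec:main}

The entries of $X\in\R^{n\times d}$ are independent copies of a variable $\zeta$ with mean zero and variance one. We observe $y=Xw^*+\xi$ and study
\[
\hw\in\operatorname{argmin}\{\|w\|_1: Xw=y\}.
\]
By isotropy, the prediction error of $\hw$ is $\|\hw-w^*\|_2^2$. The noise $\xi\ne0$ is a fixed vector; random noise independent of $X$ is covered by conditioning. We write
\[
\sigma^2=\|\xi\|_2^2/n,\qquad s=\|w^*\|_0,\qquad L=\log(d/n).
\]
Let $Z\sim\mathcal N(0,1)$ and $\eta(x;t)=\operatorname{sign}(x)(|x|-t)_+$. Consider the following equations for $\tau,t>0$, in which $\mu_j=\sqrt n\,w_j^*/\tau$:
\begin{equation}\label{eq:fp}
\tau^2=\sigma^2+\frac{\tau^2}{n}\sum_{j=1}^d\E\big(\eta(\mu_j+Z;t)-\mu_j\big)^2,
\qquad
\sum_{j=1}^d\PP(|\mu_j+Z|>t)=n.
\end{equation}
This is the finite-sample form of the system that Li and Wei \cite{LW21} derived for Gaussian features with $d\asymp n$.

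\begin{theorem}\label{thm:main}
Fix $\gamma\in(0,1)$, $q>2$ and $K\ge1$. There are $\kappa,A,C,c>0$, depending only on these parameters, with the following property. Suppose that
\[
d\ge\kappa n\qquad\text{and}\qquad s\le(1-\gamma)\frac n{2L}.
\]
Then \eqref{eq:fp} has a solution, and for any solution the number $r=\sqrt{\tau^2-\sigma^2}$ satisfies
\begin{equation}\label{eq:expansion}
\left|\frac{r^2}{\sigma^2}-\frac1L-\frac{\log(\pi L)-3}{2L^2}\right|
\le C\left(\frac{\log^2L}{L^3}+\frac{sL}n\right).
\end{equation}
For $0<\eps\le L^{-1/2}$, consider the event that interpolators exist and every minimizer $\hw$ satisfies
\begin{equation}\label{eq:main}
\big|\,\|\hw-w^*\|_2-r\,\big|\le\eps\sigma.
\end{equation}
\begin{enumerate}
\item[(a)] Suppose $\E|\zeta|^q\le K$ and $\frac1n\sum_i|\xi_i|^q\le K\sigma^q$. If $M=(\eps^{-1}\log d)^A$ satisfies
\begin{equation}\label{eq:tail}
M\le\sqrt n\qquad\text{and}\qquad d\,\PP\big(|\zeta|>\sqrt n/M\big)\le1/M,
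\end{equation}
then the event has probability at least $1-\exp(-n^{1/3})$.
\item[(b)] If $\zeta$ is Gaussian, the event has probability at least $1-C\exp(-cn\eps^4)$, with no further condition on $d$ or $\xi$.
\end{enumerate}
\end{theorem}

Part (a) is the main assertion. Part (b) allows a direct comparison with the Gaussian literature.

Theorem~1 of \cite{WDY22} gives the error $\sigma^2/L+O(\sigma^2L^{-3/2})$ for $s\lesssim n/L^5$ and $n\log^2n\lesssim d\le\exp(cn^{1/5})$. Part (b) with $\eps=1/L$ gives the same estimate for $s\lesssim n/L^{5/2}$ and $\kappa n\le d\le\exp(o(n^{1/4}))$, with a smaller failure probability. For Gaussian noise, concentration of $\|\xi\|_2^2$ lets us replace $\sigma^2$ by the noise variance. If $s=o(n/L^2)$ and $d/n\to\infty$, the leading term remains valid up to $\log d=o(\sqrt n)$.

Theorem~3 of \cite{KP26} gives $\sigma^2\big(1/L+\log L/(2L^2)+O(L^{-2})\big)$ for $s\lesssim n/L^C$ and $n\log^Cn<d<\exp(n^{c})$, where $c<1/6$. We recover this expansion with $\eps=L^{-3/2}$, although the failure probability $\exp(-cn/L^2)$ stated there is smaller than ours. Smaller values of $\eps$ identify the coefficient of $L^{-2}$, and $r$ determines all later terms.

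\paragraph{Dependency on $w^*$.}
The term $sL/n$ in \eqref{eq:expansion} is attained when the nonzero coefficients are large.

\begin{proposition}\label{prop:signal}
In the setting of Theorem~\ref{thm:main}, put $\bar s=2sL/n$. Then
\[
r^2\le\left(1+C\frac{\log L}L\right)\sigma^2\,\frac{\bar s+1/L}{1-\bar s}.
\]
If every nonzero entry of $w^*$ has modulus at least $4\sigma\sqrt{L/(\gamma n)}$, the reverse inequality holds with $-C$ in place of $C$.
\end{proposition}

\subsection{Admissible dimensions}

By the log-normal law we mean that of $(e^Z-\sqrt e)/\sqrt{e^2-e}$.

\begin{corollary}\label{cor}
Fix the law of $\zeta$. Let the $\xi_i$ be i.i.d.\ and independent of $X$, with a fixed nonzero law that has a finite moment of order greater than two. Suppose $n\to\infty$, $d/n\to\infty$ and $s=o(n/L^2)$. Then $L\|\hw-w^*\|_2^2/\sigma^2\to1$ in probability in each of the following cases, where $c,C>0$ depend on the two laws:
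\begin{enumerate}
\item[(i)] $\PP(|\zeta|>x)=O(e^{-x^\alpha})$ for some $\alpha>0$, and $\log d\le n^c$;
\item[(ii)] $\PP(|\zeta|>x)=O(x^{-\alpha})$ for some $\alpha>2$, and $d\le n^{\alpha/2}/\log^Cn$;
\item[(iii)] $\zeta$ is log-normal, and $\log d\le\beta\log^2n$ for some fixed $\beta<1/8$.
\end{enumerate}
\end{corollary}

\begin{proof}
For suitable $q,K$, the condition on $\xi$ holds with probability tending to one by the law of large numbers. Take $\eps=(\log d)^{-3}$, so that $M=(\log d)^{4A}$. In (i), choose $c<\alpha/4$ so small that $M\le n^{1/4}$. In (ii) and (iii), $M$ is at most a power of $\log n$, and in (iii) we have $\log\PP(|\zeta|>\sqrt n/M)=-(1/8+o(1))\log^2n$. So \eqref{eq:tail} holds in all three cases, and \eqref{eq:expansion} and \eqref{eq:main} give the claim.
\end{proof}

Case (i) includes Rademacher and all other sub-Gaussian entries. The exponents in the other two cases cannot be increased.

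\begin{theorem}\label{thm:converse}
Let $w^*=0$ and let $\xi\sim\mathcal N(0,I_n)$ be independent of $X$. Suppose that either
\begin{enumerate}
\item[(i)] $\PP(|\zeta|>x)\asymp x^{-\alpha}$ as $x\to\infty$, with $\alpha>2$, and $d=\lfloor n^\beta\rfloor$ with $\beta>\alpha/2$; or
\item[(ii)] $\zeta$ is log-normal and $d=\lfloor\exp(\beta\log^2n)\rfloor$ with $\beta>1/8$.
\end{enumerate}
Then there is $c>0$ such that, with probability tending to one, every minimizer satisfies $\|\hw\|_2^2\le n^{-c}$. In particular, the prediction error is $o(1/L)$.
\end{theorem}

\subsection{Implications and insights}

\paragraph{Three sparsity scales.}
Let $d/n\to\infty$ within the ranges of Corollary~\ref{cor}, and consider the worst ground truth with at most $s$ nonzero entries. By Theorem~\ref{thm:main} and Proposition~\ref{prop:signal}, its error is $(1+o(1))\sigma^2/L$ if and only if $s=o(n/L^2)$. The error is $o(\sigma^2)$ if and only if $s=o(n/L)$. The formula diverges as $s$ approaches $n/(2L)$, which is the threshold for noiseless recovery \cite{DT09}.

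\paragraph{Heavy tails can reduce the error.}
Beyond the thresholds of Theorem~\ref{thm:converse}, each sample has a feature of size much larger than $\sqrt n$. Such a feature absorbs the noise of that sample with a very small coefficient. So the conjecture of \cite{WDY22} holds for log-normal features in every polynomial regime $d\asymp n^\beta$, $\beta>1$, but fails on part of the range $d\le\exp(cn^{1/5})$ of their theorem.

\section{Proof sketch}\label{sec:sketch}

We keep the two steps of \cite{KZSS21,WDY22}. Localization produces an interpolator of small $\ell_1$-norm. Uniform convergence shows that all interpolators of that norm are at distance about $r$ from $w^*$.

\subsection{The auxiliary problem}
For Gaussian features, the Gaussian minimax theorem turns both steps into statements about one Gaussian vector. We add the constraint of this auxiliary problem to its objective, with the multiplier given by \eqref{eq:fp}. The sum grows quadratically as the distance to $w^*$ moves away from $r$. This resembles the local stability argument for the Lasso in \cite{MM21}.

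\paragraph{Comparison to \cite{WDY22}.}
That paper removes $w^*$ by a triangle inequality and then expands the auxiliary problem along a path. We keep $w^*$ in the problem and expand only at the end. This accounts for the gains in sparsity and accuracy.

\subsection{Transfer to other distributions}
We measure the failure to interpolate on a set $V$ by the minimum of a Lipschitz loss over $V$. If the vectors in $V$ are sparse and have small coordinates, the mean of this minimum hardly depends on the law of the entries. For localization, this gives an approximate interpolator, which we then correct. For uniform convergence we must also allow large coordinates. We leave their columns unchanged, together with all columns that contain a very large entry, and take a union bound over these columns.

\paragraph{Comparison to \cite{OT18,HS23}.}
Splitting off the large coordinates and applying Gordon's theorem to a partly Gaussian matrix is an idea of Oymak and Tropp \cite{OT18}. Their error terms grow polynomially in $d$, and the universality results for regression of Han and Shen \cite{HS23} concern $d\asymp n$. Two devices make our error depend only on $\log d$. First, a rounding argument in the style of \cite{BF81} reduces the problem to sparse vectors. Second, we change the laws of all entries simultaneously, so that the errors of all coordinates are summed under one Gibbs measure. Related interpolations appear in \cite{DZ20,Sha23}.

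\section{Proof of main result}\label{sec:proof}

\paragraph{Notation.}
Constants $c,C>0$ may change from line to line and depend only on $\gamma,q,K$. The constant $\kappa$ is chosen last, so $L$ may be assumed larger than any of them. We write $S$ for the support of $w^*$. For $J\subset[d]$, the vector $v_J$ is $v$ with the coordinates outside $J$ set to zero. The matrix $G\in\R^{n\times d}$ and the vectors $g\in\R^n$, $h\in\R^d$ are standard Gaussian, and independent of each other and of $X$.

We use Bernstein's inequality (scalar and matrix), symmetrization, contraction and the VC inequality in their textbook forms \cite{BLM13,Ver18}. We also use the following consequence of the Rosenthal and Paley--Zygmund inequalities. If $Y$ is a linear combination of independent centered variables with variance one and $q$-th absolute moments at most $C$, then
\begin{equation}\label{eq:pz}
\E|Y|^q\le C(\E Y^2)^{q/2},\qquad \PP\big(|Y|\ge\tfrac12(\E Y^2)^{1/2}\big)\ge c.
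\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Dividing $w^*$ and $\xi$ by $\sigma$, we assume $\sigma=1$. The next lemma is proved in Appendix~\ref{app:fp}.

\begin{lemma}\label{lem:fp}
System \eqref{eq:fp} has a solution. Every solution satisfies \eqref{eq:expansion} and
\[
1\le\tau^2\le2/\gamma,\qquad L\le t^2\le2L-1,\qquad n-s\le(d-s)\PP(|Z|>t)\le n.
\]
\end{lemma}

Fix a solution. We work with $v=w-w^*$, so that interpolation means $Xv=\xi$. Define
\[
f(v)=t\big(\|w^*+v\|_1-\|w^*\|_1\big),\qquad \theta=\frac\tau{\sqrt n},\qquad
\vo_j=\theta\big(\eta(\mu_j+h_j;t)-\mu_j\big),\qquad \fo=\E f(\vo).
\]
The vector $\vo$ minimizes the $\theta^{-1}$-strongly convex function
\[
Q(v)=f(v)-\ip hv+\|v\|_2^2/(2\theta).
\]
By \eqref{eq:fp} and Gaussian integration by parts,
\begin{equation}\label{eq:means}
\E\|\vo\|_2^2=r^2,\qquad \E\ip h\vo=\theta n=\tau\sqrt n.
\end{equation}
Since $Q(\vo)\le Q(0)=0$, we get $\fo\le\tau\sqrt n$. Put
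\[
R=\sqrt{2/\gamma}+4,\qquad B=3R\sqrt n,\qquad m=\lceil75R^2n/\eps^2\rceil,\qquad
\delta=c_1\eps^2,\qquad a=\frac\delta{120R},
\]
where the small constant $c_1$ is fixed in Lemma~\ref{lem:aux}. From $\|v\|_1\le f(v)/t+2\|v_S\|_1$ we obtain
\begin{equation}\label{eq:l1}
\|v\|_2\le R\ \text{ and }\ f(v)\le\fo+\delta\sqrt n\quad\Longrightarrow\quad\|v\|_1\le B.
\end{equation}
The set we wish to exclude is
\[
W=\big\{v:\ \|v\|_2\le R,\ \ f(v)\le\fo+\delta\sqrt n,\ \ \big|\|v\|_2-r\big|\ge\eps/2\big\}.
\]
It will suffice to exclude its sparse elements, by the following lemma, proved in Appendix~\ref{app:round}.

\begin{lemma}\label{lem:round}
For every $Y\in\R^{n\times d}$ and every $v$ with $\|v\|_1\le B$, there is an $m$-sparse vector $v'$, supported in the support of $v$, such that
\[
Yv'=Yv,\qquad f(v')=f(v),\qquad\|v'-v\|_2\le\eps/2,\qquad\|v'-v\|_\infty\le1/\sqrt n.
\]
\end{lemma}

Each of the next two statements fails with probability at most $\frac12\exp(-n^{1/3})$ in case (a), and at most $C\exp(-cn\eps^4)$ in case (b).

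\begin{proposition}[Localization]\label{prop:loc}
There is $v^0$ with $Xv^0=\xi$, $\|v^0\|_2\le R-1$ and $f(v^0)\le\fo+\delta\sqrt n$.
\end{proposition}

\begin{proposition}[Uniform convergence]\label{prop:unif}
No $m$-sparse $v\in W$ satisfies $Xv=\xi$.
\end{proposition}

Suppose both hold. The convex set $\{v:Xv=\xi,\ f(v)\le\fo+\delta\sqrt n\}$ contains $v^0$, and hence contains $\hw-w^*$ for every minimizer. Assume that it contains a point $v$ with $|\|v\|_2-r|>\eps$. We may take $\|v\|_2\le R-1$: otherwise move $v$ towards $v^0$ until its norm is $R-1>r+\eps$. By \eqref{eq:l1} and Lemma~\ref{lem:round}, there is then an $m$-sparse $v'\in W$ with $Xv'=\xi$, a contradiction. This proves Theorem~\ref{thm:main}. \qed

\subsection{Proof of Propositions~\ref{prop:loc} and~\ref{prop:unif}}

\subsubsection{The auxiliary problem and Gaussian features}

We recall the (convex) Gaussian minimax theorem \cite{Gor88,TOH15}. Let $V\subset\R^d$ and $U\subset\R^n$ be compact, let $\psi$ be continuous, and let $P$ be a $d\times d$ matrix. Set
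\begin{align*}
\Phi&=\min_{v\in V}\max_{u\in U}\ \ip u{GPv}+\psi(v,u),\\
\phi&=\min_{v\in V}\max_{u\in U}\ \|Pv\|_2\ip gu-\|u\|_2\ip h{Pv}+\psi(v,u).
\end{align*}
Then $\PP(\Phi<x)\le2\PP(\phi\le x)$ for all $x$. If $V,U$ are convex and $\psi$ is convex-concave, then also $\PP(\Phi>x)\le2\PP(\phi\ge x)$. The usual statement has $P=I$. Invertible $P$ follow by a change of variables, and general $P$ by a limit.

Take $P=I$, the Euclidean unit ball for $U$, and $\psi=-\ip u\xi$. Then $\Phi=\min_V\|Gv-\xi\|_2$ and $\phi=\min_V\big(\|\,\|v\|_2g-\xi\|_2-\ip hv\big)_+$. By concentration of $\|g\|_2^2$ and $\ip g\xi$, with probability at least $1-Ce^{-cn\eps^4}$,
\[
\big|\,\|xg-\xi\|_2-\sqrt{n(1+x^2)}\,\big|\le a\sqrt n\qquad\text{for all }x\in[0,R].
\]
Define
\[
\Delta(v)=\sqrt{n(1+\|v\|_2^2)}-\ip hv.
\]
For compact $V\subset\{\|v\|_2\le R\}$, the first comparison at $x=a\sqrt n$ gives
\begin{equation}\label{eq:G1}
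\PP(\xi\in GV)\le2\PP\big(\min\nolimits_V\Delta<3a\sqrt n\big)+Ce^{-cn\eps^4}.
\end{equation}
If $V$ is also convex, the second comparison with $x\downarrow0$ gives
\begin{equation}\label{eq:G2}
\PP(\xi\notin GV)\le2\PP\big(\min\nolimits_V\Delta>-a\sqrt n\big)+Ce^{-cn\eps^4}.
\end{equation}

\begin{lemma}\label{lem:aux}
If $c_1$ is small enough, the following hold with probability at least $1-Ce^{-cn\eps^4}$.
\begin{enumerate}
\item[(i)] $\Delta(v)\ge\delta\sqrt n$ for all $v\in W$.
\item[(ii)] The vector $\tilde v=\vo+14a\,\vo_{S^c}$ satisfies
\[
\Delta(\tilde v)\le-2a\sqrt n,\quad f(\tilde v)\le\fo+\tfrac14\delta\sqrt n,\quad
\|\tilde v\|_2\le r+1,\quad\|\tilde v\|_\infty\le2\theta(\|h\|_\infty+t).
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:aux}. In case (b), Proposition~\ref{prop:unif} follows from (i) and \eqref{eq:G1} with $V=W$. Proposition~\ref{prop:loc} follows from (ii) and \eqref{eq:G2} with $V=\{\|v\|_2\le R-1,\ f(v)\le\fo+\delta\sqrt n\}$. From now on we consider case (a).

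\subsubsection{Comparison with Gaussian features}

By Jensen's inequality we may assume $q\le3$. Set
\begin{gather*}
D=\eps^{-1}\log d,\qquad H=D^{4/(q-2)},\qquad N=H^{2q/(q-2)},\qquad M=N^{11/(q-2)},\\
k=\lceil n/H^5\rceil,\qquad b=N/\sqrt n,\qquad T=\sqrt n/N^4.
\end{gather*}
This fixes $A=88q/(q-2)^3$. Since $D\ge\log d\ge\log\kappa$, we may assume that $D$ exceeds any given constant. The definitions and $M\le\sqrt n$ give
\begin{equation}\label{eq:scales}
t\le D,\quad \delta\ge a\ge D^{-2},\quad H\ge D^4,\quad N\ge H^6,\quad n\ge N^{22},\quad T^{q-2}\ge N^7.
\end{equation}
These inequalities justify the comparisons of parameters below.

Let $\nu$ be the law of $\zeta$ conditioned on $|\zeta|\le T$. For $\bar\zeta\sim\nu$, the moment bound gives
\begin{equation}\label{eq:moments}
|\E\bar\zeta|\le2KT^{1-q},\qquad|\E\bar\zeta^2-1|\le2KT^{2-q},\qquad\E|\bar\zeta|^3\le2KT^{3-q}.
\end{equation}
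In particular $B|\E\bar\zeta|\le CN^4T^{2-q}\le1$.

Form $\bar X$ by replacing each entry of $X$ of modulus greater than $T$ with an independent sample from $\nu$. The entries of $\bar X$ are i.i.d.\ with law $\nu$. Let $\mathcal B$ be the set of columns in which a replacement occurs. Its size is binomial, with mean at most $n/M$ by \eqref{eq:tail} and $T\ge\sqrt n/M$. Chernoff's bound gives
\begin{equation}\label{eq:bad}
\PP(|\mathcal B|>k/2)\le e^{-k/2}.
\end{equation}
For a deterministic set $J\subset[d]$, let $X^J$ have the columns of $X$ on $J$ and those of $\bar X$ elsewhere. Let $G^J$ have the columns of $X$ on $J$ and those of $G$ elsewhere. Each of these matrices has independent entries, and $X^J=X$ when $\mathcal B\subset J$.

For a matrix $Y$ with rows $Y_i$ and a nonempty compact set $V$, define
\[
F(Y,V)=\min_{v\in V}\sum_{i=1}^n\ell\big(\ip{Y_i}v-\xi_i\big),\qquad\ell(x)=\sqrt{1+x^2}-1.
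\]
Thus $F(Y,V)=0$ if and only if $\xi\in YV$. The next two lemmas concern deterministic sets $V$. They are proved in Appendices~\ref{app:swap} and~\ref{app:conc}.

\begin{lemma}\label{lem:swap}
Suppose that all $v\in V$ are $m$-sparse and satisfy $\|v\|_2\le R$, $\|v\|_1\le B$ and $\|v_{J^c}\|_\infty\le b$. Then
\[
|\E F(X^J,V)-\E F(G^J,V)|\le Cn/N^2.
\]
\end{lemma}

\begin{lemma}\label{lem:conc}
Let $Y$ have independent rows, let $F=F(Y,V)$, and let $x>0$.
\begin{enumerate}
\item[(i)] If $\E\ip{Y_i}v^2\le C$ for all $i$ and all $v\in V$, then $\PP(F\le\E F-x)\le e^{-cx^2/n}$.
\item[(ii)] If $\E e^{|\ip{Y_i}v|}\le C$ for all $i$ and all $v\in V$, then $\PP(F\ge\E F+x)\le Ce^{-x/\sqrt n}$. Moreover, with probability at least $1-e^{-\sqrt n/H}$, every $v$ attaining $F$ satisfies
\[
\|Yv-\xi\|_2^2\le C(n/H^2+NF).
\]
\end{enumerate}
\end{lemma}

\subsubsection{Localization: Proof of Proposition~\ref{prop:loc}}

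\paragraph{Step 1: A Gaussian interpolator with small coordinates.}
Fix $J$ with $|J|\le k/2$, and put
\begin{align*}
V&=\{v:\ v_J=0,\ \|v\|_2\le r+1,\ \|v\|_\infty\le b/2,\ f(v)\le\fo+\tfrac12\delta\sqrt n\},\\
V'&=\{v:\ v_J=0,\ \|v\|_2\le r+2,\ \|v\|_\infty\le b,\ f(v)\le\fo+\tfrac12\delta\sqrt n,\ \|v\|_0\le m\}.
\end{align*}
With probability at least $1-Ce^{-H}$, the event of Lemma~\ref{lem:aux} holds, $\|h\|_\infty\le H$, and $\|h_J\|_2\le2\sqrt k$. In that case $\|\tilde v\|_\infty\le4\theta H\le b/2$ and
\[
f(\tilde v_{J^c})\le f(\tilde v)+tR\sqrt k\le\fo+\tfrac12\delta\sqrt n,\qquad
\Delta(\tilde v_{J^c})\le\Delta(\tilde v)+2R\sqrt k\le-a\sqrt n.
\]
In particular $\tilde v_{J^c}\in V$. Since $V$ is convex, \eqref{eq:G2} gives $\PP(\xi\notin GV)\le Ce^{-H}\le N^{-4}$.

By \eqref{eq:l1} and Lemma~\ref{lem:round}, $GV\subset GV'$. So $V'$ is nonempty, and $F(G,V')=0$ with probability at least $1-N^{-4}$. Evaluating the loss at a fixed point of $V'$ shows that $\E F(G,V')^2\le Cn^2$. By Cauchy--Schwarz, $\E F(G,V')\le Cn/N^2$.

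\paragraph{Step 2: An approximate interpolator for $X$.}
Condition on $\mathcal B=J$. The entries of $X$ outside the columns $J$ are then i.i.d.\ with law $\nu$, and vectors in $V'$ do not use the columns $J$. By Lemma~\ref{lem:swap}, the conditional mean of $F(X,V')$ is at most $Cn/N^2$. For $v\in V'$ we have $|v_j|T\le1$, so the rows $X_i$ satisfy
\[
\E e^{\pm\ip{X_i}v}\le\prod_j\big(1+|v_j|\,|\E\bar\zeta|+v_j^2\,\E\bar\zeta^2\big)\le C.
\]
Apply Lemma~\ref{lem:conc}(ii) with $x=n/N^2$. With conditional probability at least $1-Ce^{-\sqrt n/N^2}$, we obtain $v\in V'$ with $\|Xv-\xi\|_2\le C\sqrt n/H$.

\paragraph{Step 3: Correcting the residual.}
We remove the conditioning and use the small-ball argument of \cite{KM15}. Let $X_0$ consist of the first $d_0=\lceil C_0n\rceil\le d$ columns of $X$. By \eqref{eq:pz}, for each unit vector $u$ a column lies in $\{x:|\ip xu|\ge1/2\}$ with probability at least $c$. These sets form a class of VC dimension $O(n)$. If $C_0$ is a large constant, then with probability at least $1-2e^{-cn}$ each of them contains at least $cd_0/2$ columns of $X_0$. On this event the $n$-th singular value of $X_0$ is at least $c\sqrt n$.

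Hence some $v'$ supported on $[d_0]$ satisfies $Xv'=\xi-Xv$ and $\|v'\|_2\le C/H$. It follows that
\[
t\|v'\|_1\le Ct\sqrt n/H\le\tfrac12\delta\sqrt n,
\]
so $v^0=v+v'$ has the required properties. Including \eqref{eq:bad}, the failure probability is at most $e^{-k/2}+Ce^{-\sqrt n/N^2}+2e^{-cn}$. This is at most $\frac12e^{-n^{1/3}}$, because $N\le n^{1/22}$. \qed

\subsubsection{Uniform convergence: Proof of Proposition~\ref{prop:unif}}

For $|J|=k$, let
\[
W_J=\{v\in W:\ \|v\|_0\le m,\ \|v_{J^c}\|_\infty\le b\}.
\]
We consider only those $J$ for which this compact set is nonempty.

\paragraph{Step 1: The partly Gaussian matrix.}
For $|u|\le1$ we have $\sqrt{1+x^2}\ge ux+\sqrt{1-u^2}$, and so $\ell(x)\ge ux-u^2$. Therefore
\[
F(G^J,W_J)\ge\min_{v\in W_J}\max_{\|u\|_\infty\le1}\ \ip u{Gv_{J^c}+Xv_J-\xi}-\|u\|_2^2.
\]
Apply the Gaussian minimax theorem conditionally on $X$, with $Pv=v_{J^c}$. The auxiliary value is
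\[
\phi=\min_{v\in W_J}\max_{\|u\|_\infty\le1}\ \ip uz-\|u\|_2\ip h{v_{J^c}}-\|u\|_2^2,
\qquad z=\|v_{J^c}\|_2\,g+Xv_J-\xi.
\]
We can write $z=\Gamma\omega-\xi$. Here $\Gamma\in\R^{n\times(k+1)}$ consists of $g$ and the columns $J$ of $X$, and $\|\omega\|_2=\|v\|_2\le R$.

Let $\bar z$ be $z$ with its entries clipped to $[-H,H]$. For fixed $\omega$, \eqref{eq:pz} and the condition on $\xi$ give $\sum_i\E|z_i|^q\le Cn$. Hence
\[
\E\|\bar z\|_2^2\ge n(1+\|\omega\|_2^2)-CnH^{2-q}=n(1+\|\omega\|_2^2)-CnD^{-4}.
\]
The map $x\mapsto\min(x^2,H^2)$ is $2H$-Lipschitz, so symmetrization and contraction give
\[
\E\sup_{\|\omega\|_2\le R}\big|\|\bar z\|_2^2-\E\|\bar z\|_2^2\big|\le CH\sqrt{n(k+1)}\le CnH^{-3/2}.
\]
By Markov's inequality and Lemma~\ref{lem:aux}(i), with probability at least $3/4$ we have, for all $v\in W_J$,
\[
\|\bar z\|_2\ge\sqrt{n(1+\|v\|_2^2)}-\tfrac14\delta\sqrt n,\qquad
R\|h_J\|_2\le\tfrac14\delta\sqrt n,\qquad\Delta(v)\ge\delta\sqrt n.
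\]
On this event choose $u=\frac{\sqrt n}{2H}\,\bar z/\|\bar z\|_2$. It is admissible because $\|\bar z\|_2\ge\sqrt n/2$. Since $\ip{\bar z}z\ge\|\bar z\|_2^2$, its objective value is at least
\[
\|u\|_2\big(\Delta(v)-\tfrac12\delta\sqrt n\big)-\|u\|_2^2\ge\frac{n(\delta H-1)}{4H^2}>\frac{4n}{H^2}.
\]
Thus $F(G^J,W_J)\ge4n/H^2$ with probability at least $1/2$. As $F\ge0$, we get $\E F(G^J,W_J)\ge2n/H^2$.

\paragraph{Step 2: Transfer and union bound.}
By \eqref{eq:l1} and Lemma~\ref{lem:swap}, $\E F(X^J,W_J)\ge n/H^2$. For $v\in W_J$, each coordinate of $X^Jv$ has second moment at most $CR^2+(B\,\E\bar\zeta)^2\le C$. Lemma~\ref{lem:conc}(i) now gives
\[
\PP\big(F(X^J,W_J)=0\big)\le e^{-cn/H^4}.
\]
Suppose that $|\mathcal B|\le k/2$ and that an $m$-sparse $v\in W$ satisfies $Xv=\xi$. At most $B/b\le k/2$ coordinates of $v$ exceed $b$ in modulus. Choose $J$ of size $k$ containing these coordinates and $\mathcal B$. Then $v\in W_J$ and $X^J=X$, so $F(X^J,W_J)=0$. Since $k\log d\le2nD/H^5$, the total failure probability is at most
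\[
e^{-k/2}+d^ke^{-cn/H^4}\le\tfrac12e^{-n^{1/3}}.
\]
This proves the proposition. \qed

\section{Future work}\label{sec:future}

\paragraph{Bounded features in very high dimension.}
We have not optimized $A$, and the exponent $c$ in Corollary~\ref{cor}(i) is small. The example of \cite{BS26} has $\log d$ of order $n$. Whether Rademacher features give the Gaussian error whenever $\log d=o(n)$ remains open.

\paragraph{Beyond the tail threshold.}
Theorem~\ref{thm:converse} gives only an upper bound, and only for $w^*=0$. We do not know the exact rate in that regime, or the error when the largest entry of a sample is within logarithmic factors of $\sqrt n$.

\paragraph{Dependent features.}
Lemma~\ref{lem:swap} uses the independence of the entries within a sample. General isotropic log-concave features would need a different comparison.

\section{Conclusion}\label{sec:conclusion}

Under a tail condition, two scalar equations determine the prediction error of noisy basis pursuit, whatever the law of the i.i.d.\ features. They give the rate $\sigma^2/\log(d/n)$, its corrections, and the sparsity levels at which this rate and consistency are lost. For power-law and log-normal features, the tail condition gives the correct exponent for the largest admissible dimension.

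\begin{thebibliography}{KZSS21}
\bibitem[ALSS26]{ALSS26} R.~Adamczak, G.~Lecu\'e, Z.~Shang and M.~Strzelecka. Benign overfitting property of the minimum $\ell_q$-norm interpolant estimator in regression problem via feature space decomposition. arXiv:2610.24350, 2026.
\bibitem[BF81]{BF81} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.}, 1981.
\bibitem[BLLT20]{BLLT20} P.~Bartlett, P.~Long, G.~Lugosi and A.~Tsigler. Benign overfitting in linear regression. \emph{PNAS}, 2020.
\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[BS26]{BS26} D.~Barzilai and O.~Shamir. Benign overfitting for general norms and distributions. arXiv:2609.33675, 2026.
\bibitem[CLG22]{CLG22} G.~Chinot, M.~L\"offler and S.~van de Geer. On the robustness of minimum norm interpolators and regularized empirical risk minimizers. \emph{Ann. Statist.}, 2022.
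\bibitem[DT09]{DT09} D.~Donoho and J.~Tanner. Counting faces of randomly projected polytopes when the projection radically lowers dimension. \emph{J. Amer. Math. Soc.}, 2009.
\bibitem[DZ20]{DZ20} H.~Deng and C.-H.~Zhang. Beyond Gaussian approximation: bootstrap for maxima of sums of independent random vectors. \emph{Ann. Statist.}, 2020.
\bibitem[Gor88]{Gor88} Y.~Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. In \emph{Geometric Aspects of Functional Analysis}, 1988.
\bibitem[HS23]{HS23} Q.~Han and Y.~Shen. Universality of regularized regression estimators in high dimensions. \emph{Ann. Statist.}, 2023.
\bibitem[KB26]{KB26} G.~Kur and P.~Bizeul. Minimum norm interpolation via the local theory of Banach spaces: the role of $2$-uniform convexity. arXiv:2603.28956, 2026.
\bibitem[KKR18]{KKR18} F.~Krahmer, C.~K\"ummerle and H.~Rauhut. A quotient property for matrices with heavy-tailed entries and its application to noise-blind compressed sensing. arXiv:1806.04261, 2018.
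\bibitem[KM15]{KM15} V.~Koltchinskii and S.~Mendelson. Bounding the smallest singular value of a random matrix without concentration. \emph{IMRN}, 2015.
\bibitem[KP26]{KP26} G.~Kur and R.~Pathak. Minimum norm interpolation via the local theory of Banach spaces: the role of Gaussianity. arXiv:2607.07694, 2026.
\bibitem[KZSS21]{KZSS21} F.~Koehler, L.~Zhou, D.~Sutherland and N.~Srebro. Uniform convergence of interpolators: Gaussian width, norm bounds, and benign overfitting. \emph{NeurIPS}, 2021.
\bibitem[LW21]{LW21} Y.~Li and Y.~Wei. Minimum $\ell_1$-norm interpolators: precise asymptotics and multiple descent. arXiv:2110.09502, 2021.
\bibitem[MM21]{MM21} L.~Miolane and A.~Montanari. The distribution of the Lasso: uniform control over sparse balls and adaptive parameter tuning. \emph{Ann. Statist.}, 2021.
\bibitem[OT18]{OT18} S.~Oymak and J.~Tropp. Universality laws for randomized dimension reduction, with applications. \emph{Inf. Inference}, 2018.
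\bibitem[Sha23]{Sha23} S.~Sharma. Dimension-free comparison estimates for suprema of some canonical processes. arXiv:2312.14308.
\bibitem[TOH15]{TOH15} C.~Thrampoulidis, S.~Oymak and B.~Hassibi. Regularized linear regression: a precise analysis of the estimation error. \emph{COLT}, 2015.
\bibitem[Ver18]{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem[WDY22]{WDY22} G.~Wang, K.~Donhauser and F.~Yang. Tight bounds for minimum $\ell_1$-norm interpolation of noisy data. \emph{AISTATS}, 2022. arXiv:2111.05987.
\end{thebibliography}

\appendix
\section{Proof details}\label{app}

We keep the normalization $\sigma=1$ in Appendices~\ref{app:fp}--\ref{app:conc}.

\subsection{Proof of Lemma~\ref{lem:fp} and Proposition~\ref{prop:signal}: The fixed point}\label{app:fp}

Write $p=\PP(|Z|>t)$ and $\rho(\mu,t)=\E(\eta(\mu+Z;t)-\mu)^2$. We have $\partial_\mu\rho=2\mu\PP(|\mu+Z|\le t)$, so $\rho$ increases with $|\mu|$ to its limit $1+t^2$. Also $\rho(0,t)=p\,e(t)$, where $e(t)=\E[(Z-t)^2\mid Z>t]$. Given $Z>t$, the variable $t(Z-t)$ has density proportional to $e^{-x-x^2/(2t^2)}$ on $x>0$. It follows that
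\begin{equation}\label{eq:overshoot}
\PP(Z-t>x\mid Z>t)\le e^{-tx-x^2/2},\qquad e(t)\le\frac2{t^2},\qquad e(t)=\frac2{t^2}-\frac{10}{t^4}+O(t^{-6}).
\end{equation}

\paragraph{The threshold.}
We have $p\le\PP(|\mu+Z|>t)\le1$, with equality on the left for $\mu=0$. So every solution satisfies $n-s\le(d-s)p\le n$, and $t$ lies in the interval $I$ defined by $(n-s)/d\le p\le n/d$. For all $t\in I$, the estimates $p=\sqrt{2/\pi}\,t^{-1}e^{-t^2/2}(1+O(t^{-2}))$ and $s/n\le1/L$ give
\begin{equation}\label{eq:t}
t^2=2L-\log(\pi L)+O\Big(\frac{\log L}L\Big),\qquad
e(t)=\frac1L+\frac{\log(\pi L)-5}{2L^2}+O\Big(\frac{\log^2L}{L^3}\Big).
\end{equation}
In particular $L\le t^2\le2L-1$.

\paragraph{Existence.}
For $t\in I$, the first equation in \eqref{eq:fp} reads $1=\tau^{-2}+\frac1n\sum_j\rho(\sqrt n\,w_j^*/\tau,t)$. The right side is continuous and strictly decreasing in $\tau$. It exceeds $1$ at $\tau=1$ and tends to $dp\,e(t)/n<1$. So there is a unique root $\tau(t)$, which is continuous in $t$. Along this curve, the sum in the second equation is at least $n$ when $p=n/d$, and at most $n$ when $p=(n-s)/d$. The intermediate value theorem gives a solution.

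\paragraph{The value of $r$.}
For any solution, $r^2=u/(1-u)$ and $\tau^2=1/(1-u)$, where
\[
u=\frac{(d-s)p}n\,e(t)+u_S,\qquad u_S=\frac1n\sum_{j\in S}\rho(\mu_j,t)\in[0,\bar s].
\]
Hence $u\le2/t^2+1-\gamma\le1-\gamma/2$, which gives $\tau^2\le2/\gamma$. Moreover $u=e(t)+O(\bar s)$, so $r^2=e(t)/(1-e(t))+O(\bar s)$. Together with \eqref{eq:t} this proves \eqref{eq:expansion}.

The bound $u\le e(t)+\bar s$ and $1-\bar s\ge\gamma$ give the upper bound in Proposition~\ref{prop:signal}. Under its additional hypothesis, $|\mu_j|\ge2t$ for all $j\in S$. Then
\[
\rho(\mu_j,t)\ge\E\big[(Z-t)^2\mathbf 1_{|Z|<t}\big]\ge t^2(1-p).
\]
So $u\ge(\bar s+1/L)(1-C\log L/L)$, and the lower bound follows. \qed

\subsection{Proof of Lemma~\ref{lem:round}: Rounding}\label{app:round}

Let $\lambda=\eps^2/(8B)\le1/\sqrt n$. Call $j$ free if $j\notin S$ and $v_j\ne0$. For each free $j$, choose a closed interval between consecutive points of $\lambda\mathbb Z$ that contains $v_j$. Consider all $v'$ whose free coordinates lie in these intervals, whose other coordinates agree with $v$, and which satisfy $Yv'=Yv$ and $\|v'\|_1=\|v\|_1$.

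No interval has $0$ in its interior, so the last constraint is linear. These vectors therefore form a nonempty polytope, on which $f$ is constant. At a vertex, at most $n+1$ free coordinates lie outside $\lambda\mathbb Z$. Hence a vertex satisfies $\|v'\|_0\le B/\lambda+n+1+s\le m$. Finally, $\|v'-v\|_\infty\le\lambda$ and $\|v'-v\|_2^2\le\lambda\|v'-v\|_1\le2\lambda B=\eps^2/4$. \qed

\subsection{Proof of Lemma~\ref{lem:aux}: The auxiliary problem}\label{app:aux}

\paragraph{Concentration.}
Put $u_j=\vo_j/\theta$. Let $Y_j$ stand for one of $u_j^2$, $h_ju_j$ and $t(|\mu_j+u_j|-|\mu_j|)$.

For $j\notin S$ these equal $u_j^2$, $u_j^2+t|u_j|$ and $t|u_j|$. They vanish unless $|h_j|>t$, and \eqref{eq:overshoot} gives $\E|Y_j|^l\le p\,l!\,C^l$ for all integers $l\ge1$.

For $j\in S$, the variable $u_j$ is a $1$-Lipschitz function of $h_j$ and has modulus at most $t$ when $h_j=0$. So $Y_j$ differs from its value at $h_j=0$ by at most $2t|h_j|+h_j^2$, and $\E|Y_j-\E Y_j|^l\le l!\,(Ct)^l$.

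Bernstein's inequality therefore applies to $\sum_jY_j$ and to $\sum_{j\notin S}Y_j$, with variance factor $C((d-s)p+st^2)\le Cn$ and scale $Ct$. Note that $at\le1$. With probability at least $1-Ce^{-cna^2}$, each of
\[
\|\vo\|_2^2,\qquad\|\vo_{S^c}\|_2^2,\qquad\ip h\vo/\sqrt n,\qquad\ip h{\vo_{S^c}}/\sqrt n,\qquad f(\vo)/\sqrt n
\]
is then within $a$ of its mean. We work on this event.

\paragraph{Proof of (i).}
Let $x=\|v\|_2\le R$. By strong convexity and \eqref{eq:means},
\[
Q(v)\ge\fo+\sqrt n\Big(-\tau+\frac{r^2}{2\tau}-3a\Big)+\frac{\sqrt n}{2\tau}\big(x-\|\vo\|_2\big)^2.
\]
We have $f(v)+\Delta(v)=Q(v)+\sqrt n\big(\sqrt{1+x^2}-x^2/(2\tau)\big)$. Using $\tau^2=1+r^2$, we obtain
\[
f(v)+\Delta(v)\ge\fo-3a\sqrt n+\frac{\sqrt n}{2\tau}\Big[\big(x-\|\vo\|_2\big)^2-\big(\sqrt{1+x^2}-\sqrt{1+r^2}\big)^2\Big].
\]
Let $\lambda=1/(2+2R^2)$. By the mean value theorem, the second square is at most $(1-2\lambda)(x-r)^2$. Since $(\|\vo\|_2-r)^2\le a$, the first square is at least $(1-\lambda)(x-r)^2-a/\lambda$. For $v\in W$ this gives
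\[
\Delta(v)\ge\sqrt n\Big(\frac{\lambda\eps^2}{8\tau}-Ca-\delta\Big),
\]
which is at least $\delta\sqrt n$ when $c_1$ is small.

\paragraph{Proof of (ii).}
Write $z=\vo_{S^c}$. Then $\E\|z\|_2^2\le2\tau^2/t^2$ and $\E\ip hz=\theta(d-s)p$. For large $\kappa$, Lemma~\ref{lem:fp} gives
\[
\|z\|_2^2\le1/6,\qquad\sqrt n/2\le\ip hz\le2\tau\sqrt n.
\]
Also $t\|z\|_1\le\ip hz$, because $h_j$ has the sign of $z_j$ and $|h_j|>t$ whenever $z_j\ne0$. Since $14a\le1$,
\begin{gather*}
\|\tilde v\|_2^2\le r^2+a+42a\|z\|_2^2\le r^2+8a,\qquad\ip h{\tilde v}\ge(\tau+6a)\sqrt n,\\
f(\tilde v)\le\fo+29\tau a\sqrt n\le\fo+\tfrac14\delta\sqrt n.
\end{gather*}
The first line gives $\|\tilde v\|_2\le r+1$ and $\Delta(\tilde v)\le(\tau+4a)\sqrt n-(\tau+6a)\sqrt n=-2a\sqrt n$. The last claim follows from $|\vo_j|\le\theta(|h_j|+t)$. \qed

\subsection{Proof of Lemma~\ref{lem:swap}: Changing the law of the entries}\label{app:swap}

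\paragraph{Smoothing.}
Choose one point of $V$ for each value taken by the $m$-sparse integer vector $(\lfloor ndv_j\rfloor)_{j}$. This gives a set $V_0\subset V$ with $|V_0|\le(Cnd^2)^m\le d^{4m}$. Since $\ell$ is $1$-Lipschitz,
\[
|F(Y,V)-F(Y,V_0)|\le\frac1{nd}\sum_{i,j}|Y_{ij}|,
\]
and the right side has mean at most $C$ for both matrices. Put $\lambda=N^3$ and
\[
\Psi(Y)=-\frac1\lambda\log\sum_{v\in V_0}\exp\Big(-\lambda\sum_i\ell\big(\ip{Y_i}v-\xi_i\big)\Big).
\]
Then $|\Psi(Y)-F(Y,V_0)|\le4m\log d/\lambda\le n/N^2$. It remains to compare the means of $\Psi$.

\paragraph{One entry.}
Let $[\,\cdot\,]$ denote the average over $V_0$ with weights proportional to the exponentials above. Fix $i$ and $j\notin J$. Write $\Psi(x)$ and $[\,\cdot\,]_x$ for these objects when $Y_{ij}$ is set to $x$. Let $\ell_1,\ell_2,\ell_3$ be the first three derivatives in $x$ of $\ell(\ip{Y_i}v-\xi_i)$, so that $|\ell_l|\le|v_j|^l$. With all averages and covariances taken under $[\,\cdot\,]_x$,
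\[
\Psi'=[\ell_1],\qquad\Psi''=[\ell_2]-\lambda\operatorname{Var}(\ell_1),\qquad
\Psi'''=[\ell_3]-3\lambda\operatorname{Cov}(\ell_1,\ell_2)+\lambda^2\big[(\ell_1-[\ell_1])^3\big].
\]
By H\"older's inequality, $|\Psi^{(l)}(x)|\le C\lambda^{l-1}[|v_j|^l]_x$ for $l=1,2,3$. Since $\lambda|v_j|\le\lambda b=1/T$, every function $\varphi\ge0$ on $V_0$ satisfies
\begin{equation}\label{eq:stable}
e^{-2|x|/T}[\varphi]_0\le[\varphi]_x\le e^{2|x|/T}[\varphi]_0.
\end{equation}
Let $\nu_0=\mathcal N(0,1)$. Expand $\Psi$ to second order at $0$, and bound the remainder with \eqref{eq:stable}. As $\nu$ is supported on $[-T,T]$ and $T\ge1$, \eqref{eq:moments} gives
\begin{equation}\label{eq:entry}
\Big|\int\Psi(x)\,(\nu-\nu_0)(dx)\Big|\le C[\varphi_j]_0,\qquad
\varphi_j=T^{1-q}|v_j|+\lambda T^{2-q}v_j^2+\lambda^2T^{3-q}|v_j|^3.
\end{equation}

\paragraph{All entries.}
For $u\in[0,1]$, let $\E_u$ refer to a matrix with independent entries, distributed as $\zeta$ in the columns $J$ and as $\nu_u=u\nu+(1-u)\nu_0$ elsewhere. The derivative of $\E_u\Psi$ in $u$ is the sum, over $i$ and $j\notin J$, of the $\E_u$-means of the integrals in \eqref{eq:entry}. Integrating the left inequality in \eqref{eq:stable} against $\nu_u$ shows that $\E_u[\varphi_j]_0\le C\,\E_u[\varphi_j]$. All terms are now averages under the same measure, so we can sum over $j$ inside the average:
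\[
\Big|\frac d{du}\E_u\Psi\Big|\le Cn\,\E_u\Big[\sum_{j\notin J}\varphi_j\Big]
\le Cn\big(T^{1-q}B+\lambda T^{2-q}R^2+\lambda^2T^{3-q}bR^2\big)\le CnN^4T^{2-q}.
\]
By \eqref{eq:scales} this is at most $Cn/N^3$. Integration over $u$ finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:conc}: Deleting rows}\label{app:conc}

For $I\subset[n]$, let $F^I$ be the minimum of the loss with the rows in $I$ omitted. Let $v^I$ be a minimizer, chosen as a measurable function of the remaining rows.

\paragraph{Concentration.}
We have $0\le F-F^{\{i\}}\le|\xi_i|+|\ip{Y_i}{v^{\{i\}}}|$. Let $\E_i$ denote expectation given the first $i$ rows, and put $U_i=\E_i(F-F^{\{i\}})\ge0$. Since $F^{\{i\}}$ does not depend on $Y_i$,
\[
F-\E F=\sum_i(U_i-\E_{i-1}U_i).
\]
For convex increasing $\varphi$ on $[0,\infty)$, Jensen's inequality and independence give
\[
\E_{i-1}\varphi(U_i)\le\sup_{v\in V}\E\varphi\big(|\xi_i|+|\ip{Y_i}v|\big).
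\]
In case (i), use $e^{-u}\le1-u+u^2/2$ for $u\ge0$. For every $\lambda>0$ it yields
\[
\E_{i-1}e^{-\lambda(U_i-\E_{i-1}U_i)}\le e^{C\lambda^2(1+\xi_i^2)}.
\]
So $\E e^{-\lambda(F-\E F)}\le e^{C\lambda^2n}$, which proves (i).

In case (ii), take $\lambda=1/\sqrt n$, so that $\lambda|\xi_i|\le1$ and $\lambda\le1/2$. Then $\E_{i-1}U_i^2e^{\lambda U_i}\le C(1+\xi_i^2)$. The inequality $e^u\le1+u+u^2e^u/2$ for $u\ge0$ gives $\E e^{\lambda(F-\E F)}\le e^{C\lambda^2n}\le C$ in the same way. The tail bound follows.

\paragraph{The residual.}
Let $v$ attain $F$ and put $z=Yv-\xi$. The total loss is no larger at $v$ than at $v^I$, while the loss outside $I$ is no smaller. Therefore
\[
\sum_{i\in I}\ell(z_i)\le\sum_{i\in I}|\xi_i|+\sum_{i\in I}|\ip{Y_i}{v^I}|.
\]
Let $|I|=l\ge1$. By H\"older's inequality, the first sum on the right is at most $l(Kn/l)^{1/q}$. The exponential of the second sum has mean at most $C^l$, and there are at most $(en/l)^l$ sets of size $l$. So with probability at least $1-e^{-\sqrt n/H}$, the second sum is at most $Cl\log(en/l)+\sqrt n/H$ for all $I$ simultaneously.

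Let $z_l^*$ be the $l$-th largest of the $|z_i|$, and take for $I$ the indices of the $l$ largest. Since $\ell(x)\ge|x|-1$,
\[
z_l^*\le C(n/l)^{1/q}+\frac{\sqrt n}{Hl}.
\]
The indices $l\le n/N$ thus contribute at most $CnN^{-(q-2)/q}+Cn/H^2\le Cn/H^2$ to $\|z\|_2^2$. For the other indices $z_l^*\le CN$. As $x^2\le(|x|+2)\ell(x)$, they contribute at most $CNF$. \qed

\subsection{Proof of Theorem~\ref{thm:converse}: Beyond the tail threshold}

The notation in this subsection is local, and constants may depend on $\beta$ and the law of $\zeta$. Let $p(x)=\PP(|\zeta|>x)$. Put $\lambda=\beta/\alpha$ in case (i) and $\lambda=\sqrt{2\beta}$ in case (ii), so that $\lambda>1/2$. For fixed $x>0$,
\[
p(n^x)=d^{-x/\lambda+o(1)}\ \text{ in case (i)},\qquad p(n^x)=d^{-(x/\lambda)^2+o(1)}\ \text{ in case (ii)}.
\]
In both cases $d\ge n^{1+c}$ and $\log d=O(\log^2n)$. Fix a small $a>0$, and set $T=n^{\lambda-5a}$ and $D=n^{\lambda-a}$. For large $n$,
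\[
T\ge\sqrt n,\qquad nd\,p(T)^2\le n^{-8a},\qquad np(T)\to0,\qquad\frac{d\,p(D)}{\log n}\to\infty,\qquad d\,p(n^{2a}D)\to0.
\]
Put $\epsilon=T\log d/D=n^{-4a}\log d$.

\paragraph{The large entries.}
Call an entry large if its modulus exceeds $T$. A column is private to row $i$ if it has exactly one large entry, and that entry is in row $i$. Let $D_i$ be the largest modulus of an entry in the columns private to $i$. Let $I$ be the set of rows all of whose large entries lie in private columns. For each $i$,
\[
\PP(D_i<D)\le e^{-dp(D)/2},\qquad\PP(i\notin I)\le nd\,p(T)^2,\qquad\PP(D_i>n^{2a}D)=o(1).
\]
So with probability tending to one, all the weights $\omega_i=D/D_i$ are at most $1$, we have $|I^c|\le n^{1-7a}$, and at least $n/2$ rows $i\in I$ have $\omega_i\ge n^{-2a}$.

Condition on positions and values of the large entries with these properties. Let $E$ be $X$ with its large entries set to zero. Its other entries are independent and distributed as $\zeta$ given $|\zeta|\le T$. Their mean has modulus at most $2/T$, and their variance tends to one.

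\paragraph{An upper bound on $\|\hw\|_1$.}
For each row choose a private column attaining $D_i$. These columns form a square matrix $\operatorname{diag}(\pm D_i)+E_0$. By the matrix Bernstein inequality,
\[
\|E_0\|_{\rm op}=O_\PP\big(\sqrt{n\log n}+T\log n+n/T\big)=O_\PP(\epsilon D).
\]
With probability tending to one, these columns therefore support an interpolator $v$ with $\|v\|_2\le2\|\xi\|_2/D$. It satisfies $D_i|v_i|=|\xi_i-(E_0v)_i|$, and $\|E_0v\|_1=O_\PP(\epsilon n)$. Since also $\sum_{i\notin I}|\xi_i|=O_\PP(\epsilon n)$,
\begin{equation}\label{eq:up}
D\|\hw\|_1\le D\|v\|_1\le\sum_{i\in I}\omega_i|\xi_i|+O_\PP(\epsilon n).
\end{equation}
In particular $\|\hw\|_1\le2n/D$ with probability tending to one.

\paragraph{An upper bound on $\|\hw\|_2$.}
For $i\in I$, interpolation gives $|\xi_i-(E\hw)_i|\le D_i\sum_j|\hw_j|$, where $j$ runs over the columns private to $i$. These sets of columns are disjoint, so
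\[
\sum_{i\in I}\omega_i|\xi_i-(E\hw)_i|\le D\|\hw\|_1.
\]
Replacing $E$ by $E'=E-\E E$ changes the left side by at most $4n^2/(TD)\le4\epsilon n$. By \eqref{eq:up}, uniformly over all minimizers,
\[
\Lambda(\hw)\le O_\PP(\epsilon n),\qquad\text{where}\quad\Lambda(w)=\sum_{i\in I}\omega_i\big(|\xi_i-(E'w)_i|-|\xi_i|\big).
\]
Symmetrization, contraction and Bernstein's inequality for the $d$ signed column sums give
\[
\E\sup_{\|w\|_1\le2n/D}|\Lambda(w)-\E\Lambda(w)|\le\frac{Cn}D\big(\sqrt{n\log d}+T\log d\big)\le C\epsilon n.
\]

Now fix $w$. For all but at most one $i\in I$, the columns private to $i$ carry at most half of $\|w\|_2^2$. For these rows $(E'w)_i$ has variance at least $\|w\|_2^2/4$, and \eqref{eq:pz} gives $\PP(|(E'w)_i|\ge\|w\|_2/4)\ge c$. Since $\E|Z-x|-\E|Z|\ge c\min(x^2,1)$ for all $x$,
\[
\E\Lambda(w)\ge cn^{1-2a}\min(\|w\|_2^2,1).
\]
The last three displays give $\min(\|\hw\|_2^2,1)=O_\PP(n^{-2a}\log d)$. Hence, with probability tending to one, every minimizer satisfies $\|\hw\|_2^2\le n^{-a}$. \qed

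\end{document}
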